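\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}

\title{\sc Egalitarian Weights without Replication:\\
Sharp Bounds for Pivot Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Delegates with independent ideal points choose a policy from an interval by
weighted voting. Kurz, Maaser and Napel showed that a delegate's pivot
probability is asymptotically proportional to voting weight times ideal point
density, provided that finitely many types are replicated, all distributions
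share a median, and simple majority rule is used. We prove a finite-sample
bound on the total deviation from this proportionality which needs none of the
three assumptions. For smooth densities we also find the best asymptotic
constant, $\sqrt{2/\pi}$. As a special case, the Shapley value $\phi$ of any
weighted majority game with relative weights $w$ and quota $q$ satisfies
$\|\phi-w\|_1\le C\|w\|_2/\sqrt{q(1-q)}$, which gives the optimal rate in
Neyman's 1982 theorem. Another consequence is a square root rule with an error
bound for every partition of the electorate. Finally, for bounded weight
sequences we determine the asymptotic pivot probability of each single
delegate, including the cases where proportionality fails.

\medskip\noindent
\textbf{Keywords:} two-tier voting; weighted median; pivot probability;
Shapley value; Penrose limit theorem; rate of convergence

\noindent\textbf{JEL codes:} C71; D63; D70
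\end{abstract}

\section{Introduction}

Large voting bodies rarely consist of many copies of a few kinds of member. In
the International Monetary Fund, vote shares run from about one sixth down to a
few hundredths of a percent. Shareholder meetings combine large blocks with
thousands of tiny holdings. Many decisions in such bodies, as in the Council of
the European Union, need a supermajority. Anyone who wants to choose fair
weights therefore has to know how weights translate into influence for irregular
weight vectors and general quotas.

The study of this question begins with Penrose (1946), who derived a square root
rule for binary decisions. Kurz, Maaser and Napel (2012), henceforth KMN, treat
decisions on an \emph{interval}.\footnote{A revised version appeared as Kurz et
al.\ (2017). We quote from the 2012 text. Kurz et al.\ (2018) study strongly
correlated constituencies in an assembly of fixed size.} Delegate $i$ has weight
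$w_i$ and a random ideal point with density $f_i$, and the weighted median
prevails. Their main theorem says that the probabilities $\pi_i$ of being this
pivotal delegate satisfy
\begin{equation}\label{eq:KMN}
\frac{\pi_i}{\pi_j}\longrightarrow\frac{w_if_i(M)}{w_jf_j(M)}
\end{equation}
as the assembly grows. It assumes finitely many types of delegate, each with a
non-vanishing share of seats, a common median $M$, a quota of one half, and a
quadratic bound on the variation of the densities at $M$. KMN also show that an
unpublished result of Neyman reduces the last condition to continuity. They give
no rate of convergence.

Their proof rests on a theorem of Neyman (1982) about identically distributed
ideal points, for which $\pi_i$ is the Shapley value $\phi_i$. With weights
summing to one, largest weight $\Delta$ and quota $q$, it states that
$\|\phi-w\|_1\to0$ when $\Delta/\min\{q,1-q\}\to0$. Lindner and Machover (2004)
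deduced convergence of ratios for replicated players. Kurz (2014) asked for
bounds of the form $c\Delta^\alpha/\min\{q,1-q\}^\beta$, and Kurz (2018a) asked
whether the effective number of players $1/\|w\|_2^2$ permits better ones. The
conjecture $\alpha=\beta=1$ of Kurz (2018b) is refuted in a revised version of
Kurz (2018c, Section~5.3) by games with heavy and light players. Related
approximations of Shapley values, under regularity conditions on the weights,
are used by Bennett et al.\ (2020). We know of no earlier upper bound of the
correct order.

This paper removes the replica structure, the common median and the restriction
on the quota. Theorem~\ref{thm:bound} bounds the total deviation of pivot
probabilities from the normalized products $w_if_i(M)$, for any single assembly
with arbitrary weights. Theorem~\ref{thm:sharp} gives the best asymptotic
constant. For the Shapley value, the two results answer Kurz's questions with
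$\alpha=\beta=\frac12$:
\[
\|\phi-w\|_1\le\frac{C\,\|w\|_2}{\sqrt{q(1-q)}},
\qquad
\limsup_{\Delta\to0}\frac{\|\phi-w\|_1}{\sqrt\Delta}
=\sqrt{\frac{2}{\pi q(1-q)}}.
\]
Neither of Neyman's results is used in the proofs. Theorem~\ref{thm:single}
returns to individual delegates. For bounded weight sequences it gives an
asymptotic formula for every $\pi_i$, which shows that (\ref{eq:KMN}) can fail
only for reasons of divisibility.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} contains the
bounds and their consequences for institutional design, and
Section~\ref{sec:single} treats individual delegates. Section~\ref{sec:end}
concludes. The three theorems are proved in the appendices.

\section{Model and Design Problem}\label{sec:model}

An \emph{assembly} consists of delegates $N=\{1,\dots,m\}$ with weights $w_i>0$,
a quota $Q\in(0,w(N))$, and independent ideal points $\lambda_i$ with
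distribution functions $F_i$ and densities $f_i$.\footnote{Delegates of weight
zero are never pivotal and can be deleted.} For any vector $z$ we write
$z(A)=\sum_{i\in A}z_i$. The relative quota is $q=Q/w(N)$ and the largest
relative weight is $\Delta=\max_iw_i/w(N)$. As in KMN, the collective decision
and the \emph{pivot probabilities} $\bpi=(\pi_1,\dots,\pi_m)$ are
\[
x^*=\min\Big\{x:\sum_{i:\,\lambda_i\le x}w_i>Q\Big\},
\qquad \pi_i=\Pr(x^*=\lambda_i).
\]
If all $F_i$ coincide, $\bpi$ is the Shapley value $\phi$ of the weighted
majority game.

In a two-tier system, $\lambda_i$ is the median ideal point of an odd number
$n_i$ of exchangeable voters. Each of them determines $x^*$ with probability
$\pi_i/n_i$. With $n=\sum_in_i$, the total distance of these $n$ individual
probabilities from the egalitarian value $1/n$ is
\begin{equation}\label{eq:design}
\sum_{i\in N}\Big|\pi_i-\frac{n_i}{n}\Big|.
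\end{equation}
The design problem is to find simple weights which make (\ref{eq:design}) small.

The role of the common median will be played by a \emph{balance point} $M$, that
is, a solution of
\begin{equation}\label{eq:M}
\sum_{i\in N}w_iF_i(M)=Q.
\end{equation}
One always exists, and a common median is a balance point when $q=\frac12$. We
assume $f_i(M)>0$ for all $i$ and put
\[
p_i=F_i(M),\quad
D=\sum_{j}w_jf_j(M),\quad
r_i=\frac{w_if_i(M)}{D},\quad
\sigma^2=\sum_jw_j^2p_j(1-p_j).
\]
The vector $r$ is the proposed approximation of $\bpi$. The weight to the left
of $M$ has standard deviation $\sigma$, and expected weight accumulates at rate
$D$ there. So $\sigma/D$ is the natural scale of $x^*-M$.

For limit statements we consider sequences of assemblies in which weights,
quota, distributions and $M$ may all change from one assembly to the next. A
sequence is \emph{regular} if, uniformly over all delegates of all its
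assemblies, $f_i(M)$ is bounded away from $0$ and $\infty$ and
$f_i(M+t)-f_i(M)\to0$ as $t\to0$. It is \emph{smooth} if this difference is
moreover uniformly $O(t^2)$. The chains in KMN's theorem are smooth, and those
in their extension to continuous densities are regular.

\section{Egalitarian Voting Weights for Arbitrary Assemblies}\label{sec:main}

\begin{theorem}\label{thm:bound}
There is an absolute constant $C$ with the following property. If an assembly
satisfies
\begin{equation}\label{eq:flat}
\Big|\frac{f_i(x)}{f_i(M)}-1\Big|\le\delta+\frac{|x-M|}{h}
\qquad\text{for all }i\in N\text{ and }|x-M|\le h
\end{equation}
with some $\delta\ge0$ and $h>0$, then
\[
\|\bpi-r\|_1\le C\Big(\delta+\frac{\sigma}{hD}\Big).
\]
\end{theorem}

So the error is governed by the scale $\sigma/D$ on which the decision
fluctuates, relative to the scale $h$ on which densities vary.

The proof is in Appendix~\ref{app:A}. It starts from the \emph{surplus} of a
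coalition, the amount by which its weight exceeds the quota. The second
difference of the surplus with respect to delegates $i$ and $j$ can be computed
in either order. One order gives $w_j$ times the indicator that $i$ swings the
vote, and the other gives $w_i$ times the indicator that $j$ does, in each case
up to a remainder. Summed over many delegates, the remainders largely cancel.
This settles the heavier delegates. The argument is then repeated among lighter
and lighter ones, with summable errors.

In a regular sequence, every $\delta>0$ admits one $h$ for which (\ref{eq:flat})
holds throughout, and $\sigma/D=O(\sqrt\Delta)$. Hence:

\begin{corollary}\label{cor:limit}
In every regular sequence with $\Delta\to0$ we have $\|\bpi-r\|_1\to0$. If
$f_i(M+t)-f_i(M)=O(|t|)$ uniformly, then $\|\bpi-r\|_1=O(\sqrt\Delta)$.
\end{corollary}

This contains KMN's theorem. If $A$ is the set of delegates of the same type as
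$i$, symmetry gives $|\pi_i/r_i-1|\le\|\bpi-r\|_1/r(A)$. Under their assumptions
$r(A)$ is bounded away from zero, so (\ref{eq:KMN}) holds with error
$O(m^{-1/2})$. The corollary also extends their design rule to every quota:
weights $w_i\propto n_i/f_i(M)$, with $M$ and $w$ jointly solving (\ref{eq:M}),
make (\ref{eq:design}) equal to $\|\bpi-r\|_1$.

For ideal points that are uniform on $[0,1]$ we may take $M=q$, $\delta=0$ and
$h=q(1-q)$. This yields:

\begin{corollary}[Shapley value]\label{cor:shapley}
For all weights with $w(N)=1$ and all $q\in(0,1)$,
\[
\|\phi-w\|_1\le\frac{C\,\|w\|_2}{\sqrt{q(1-q)}}\le C\sqrt{\frac{\Delta}{q(1-q)}}.
\]
\end{corollary}

Theorem~\ref{thm:bound} does not require the densities to be of comparable
height. It therefore covers constituencies of very different sizes.

\begin{corollary}[Square root rule]\label{cor:sqrt}
Let all voters' ideal points be i.i.d.\ with a continuous distribution, let
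$q=\frac12$, and let
\[
w_i=2^{n_i-1}\Big/\binom{n_i-1}{(n_i-1)/2}=\sqrt{\pi n_i/2}\;\big(1+O(1/n_i)\big).
\]
For all odd $n_1,\dots,n_m$, the distance (\ref{eq:design}) is at most an
absolute constant times $\sqrt{\max_in_i/n}$. For $w_i=\sqrt{n_i}$ the same holds
with $\sqrt{\max_in_i/n}+m/n$.
\end{corollary}

\begin{proof}
Only the order of ideal points matters, so let voters be uniform on $[0,1]$.
Then $M=\frac12$ and $f_i(\frac12+t)=(n_i/w_i)(1-4t^2)^{(n_i-1)/2}$ for the
displayed weights. Thus $r_i=n_i/n$, $D=n$ and $\sigma=O(\sqrt n)$. The left
side of (\ref{eq:flat}) is at most $2n_it^2$, so we can take $\delta=0$ and
$h=1/(2\max_i\sqrt{n_i})$. For weights $\sqrt{n_i}$, the numbers $D$ and $\sigma$
keep their orders, and $\sqrt{n_i}f_i(\frac12)=\sqrt{2/\pi}\,n_i+O(1)$ shows that
$r$ changes by $O(m/n)$ in $\|\cdot\|_1$.
\end{proof}

Under KMN's quadratic condition on the densities, but still for arbitrary
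weights, the worst case can be found exactly.

\begin{theorem}\label{thm:sharp}
In every smooth sequence with $\Delta\to0$,
\begin{equation}\label{eq:sharp}
\|\bpi-r\|_1\le\Big(\sqrt{\tfrac2\pi}+o(1)\Big)\,\rho,
\qquad\text{where}\quad\rho^2=\sum_{i\in N}\frac{r_i^2}{p_i(1-p_i)}.
\end{equation}
For every $q\in(0,1)$, equality holds along a sequence with relative quota $q$
and uniformly distributed ideal points. Moreover, over all weight vectors with
$w(N)=1$,
\[
\limsup_{\Delta\to0}\frac{\|\phi-w\|_1}{\sqrt\Delta}=\sqrt{\frac{2}{\pi q(1-q)}}.
\]
\end{theorem}

The extremal assemblies are of the kind used by Kurz (2018c). Many large
delegates have equal weight, and a crowd of tiny delegates decides whenever the
large ones are tied. The upper bound says that no other weight vector is
asymptotically worse. This parallels Esseen's (1956) best asymptotic constant in
the central limit theorem, which is also due to lattice effects. The proof is in
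Appendix~\ref{app:B}.

\section{Aggregate vs.\ Individual Proportionality}\label{sec:single}

A small total error leaves room for a few delegates with $\pi_i/r_i$ far from
one. The standard example is $(1,2,\dots,2)$ under simple majority rule. Its
first delegate is powerless for even $m$ and interchangeable with the others for
odd $m$. KMN exclude such cases by requiring a positive share for each type. We
now describe them instead.

Let $w_1,w_2,\dots$ be bounded away from $0$ and $\infty$. Define the
\emph{span} $d$ of this sequence as the largest positive number with
\[
\sum_{j=1}^\infty\operatorname{dist}(w_j,d\Z)^2<\infty,
\]
and put $d=0$ if no positive number qualifies.\footnote{Appendix~\ref{app:C}
shows that $d$ is well defined. For integer weights, $d$ is the greatest common
divisor of the values that occur infinitely often.} In an assembly with weights
$w_1,\dots,w_m$ let $T_i=\sum_{j\ne i}w_j\one\{\lambda_j\le M\}-Q$. The
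\emph{effective weight} of delegate $i$ is $\hat w_i=w_i$ if $d=0$, and otherwise
\[
\hat w_i=d\cdot\E\,\#\big(d\Z\cap[T_i,T_i+w_i)\big).
\]

\begin{theorem}\label{thm:single}
Consider a regular sequence whose $m$-th assembly has the weights
$w_1,\dots,w_m$. For every fixed $i$, as $m\to\infty$,
\[
\pi_i=\frac{f_i(M)}{D}\big(\hat w_i+o(1)\big).
\]
This remains true if (\ref{eq:M}) holds only up to a bounded error.
\end{theorem}

The proof, in Appendix~\ref{app:C}, adapts the Fourier method for local limit
theorems of Mineka and Silverman (1970) and Dolgopyat (2016), where the same
notion of span arises. In the example $(1,2,\dots,2)$ we have $d=2$, and
$\hat w_1$ alternates between $0$ and $2$.

\begin{corollary}\label{cor:single}
In the setting of Theorem~\ref{thm:single}, $\pi_i/r_i\to1$ if $d=0$ or
$w_i\in d\Z$. This holds in particular if the value $w_i$ recurs infinitely
often, however rarely. Conversely, if $d>0$, $w_i\notin d\Z$ and all $p_j$ are
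bounded away from $\frac12$, then $\pi_i/r_i\not\to1$ after suitable bounded
changes of the quotas.
\end{corollary}

\begin{proof}
In the first two cases $\hat w_i=w_i$, and if $d>0$ every recurring weight lies
in $d\Z$. For the converse keep $M$ fixed. Then $\hat w_i$ is a $d$-periodic
function of $Q$ whose first Fourier coefficient has modulus
\[
\frac d\pi\,\Big|\sin\frac{\pi w_i}{d}\Big|\,
\prod_{j\ne i}\Big(1-4p_j(1-p_j)\sin^2\frac{\pi w_j}{d}\Big)^{1/2}.
\]
This is bounded away from zero. So is $|\hat w_i-w_i|$, therefore, after a
suitable change of $Q$ by at most $d$. Such a change moves the balance point by
$O(1/m)$ and multiplies $r_i$ by $1+o(1)$.
\end{proof}

The converse needs some condition on the $p_j$. For $(1,1,2,\dots,2)$ with all
$p_j=\frac12$, the formula gives $\hat w_1=1$ although $d=2$.

\section{Concluding Remarks}\label{sec:end}

Influence in a large assembly is proportional to weight times density under any
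quota, provided the density is evaluated at the balance point. In the aggregate,
all that is required of the weights is that none of them is large. For
independent and identical voters, the square root rule is approximately
egalitarian whenever no constituency holds a sizeable fraction of the
population.

Some limits remain. We have not optimized the constant in
Theorem~\ref{thm:bound}, and the value implicit in the proof is too large to
certify a rule for a body as small as the EU Council. It would be useful to know
the best constant in Corollary~\ref{cor:shapley} for finite $m$. Also,
Theorem~\ref{thm:single}, unlike the other two theorems, needs weights of
comparable size.

\appendix
\section{Proof of Theorem~\ref{thm:bound}}\label{app:A}

\subsection{Overview}

Step~1 localizes the decision near $M$. Step~2 bounds certain sums of
independent terms at the location of the decision. Step~3 uses these bounds and
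an exchange identity to compare delegates within a set. Step~4 chooses nested
sets of lighter and lighter delegates, and Step~5 adds up the errors.

\subsection{Proof}

In this appendix $C$ denotes absolute constants. Rescale policies and weights so
that $M=0$, $h=1$ and $D=1$. Write $b_i=f_i(0)$ and $\omega(t)=\delta+|t|$. Then
$r_i=w_ib_i$ and
\begin{equation}\label{eq:omega}
|f_i(t)-b_i|\le\omega(t)\,b_i\qquad(|t|\le1).
\end{equation}
Since $\|\bpi-r\|_1\le2$, we may assume $\delta\le\frac14$ and
$\sigma\le\frac1{32}$. Let $I=(-\frac14,\frac14)$. From (\ref{eq:omega}) and by
integrating $f_i(t)\ge(\frac34-|t|)b_i$ we get, for $t\in I$,
\begin{equation}\label{eq:basic}
\tfrac12b_i\le f_i(t)\le\tfrac32b_i,\qquad
\min\{F_i(t),\,1-F_i(t),\,p_i(1-p_i)\}\ge\tfrac18b_i.
\end{equation}
Put $a_0=32\sigma^2\le\sigma$. By (\ref{eq:basic}) and Markov's inequality,
\begin{equation}\label{eq:mean}
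\sum_ir_iw_i=\sum_ib_iw_i^2\le8\sigma^2,\qquad r(\{i:w_i\le a_0\})\ge\tfrac34.
\end{equation}

\subsubsection*{Step 1: Localizing the decision}

For $\xi\in\{0,1\}^m$ and real $y$ let
\[
s(\xi)=\sum_iw_i\xi_i-Q,\qquad v_y=\one\{s>y\},\qquad u_y=\max\{s-y,0\}.
\]
For a function $\varphi$ of $\xi$, let $\partial_j\varphi$ be its value with
$\xi_j=1$ minus its value with $\xi_j=0$. Put $\xi_i(t)=\one\{\lambda_i\le t\}$,
$S(t)=s(\xi(t))$ and $\E_t\varphi=\E\varphi(\xi(t))$. Let
$\tau_y=\inf\{t:S(t)>y\}$. When $\tau_y$ is finite, let $P_y$ be the delegate
located there. The subscript $y=0$ is omitted, so $\tau=x^*$.

Conditioning on $\lambda_j=t$ gives the \emph{pivot formula}
\begin{multline}\label{eq:palm}
\int f_j(t)\,\E_t[\varphi(t,\cdot)\,\partial_jv_y]\,dt\\
=\E\big[F_j(\tau_y)\,\varphi(\tau_y,\xi(\tau_y))
+(1-F_j(\tau_y))\,\varphi(\tau_y,\xi(\tau_y-));\ P_y=j\big].
\end{multline}

\begin{lemma}\label{lem:loc}
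If $|y|\le2\sigma$, then $\E\min\{|\tau_y|,\frac14\}^2\le C\sigma^2$.
\end{lemma}

\begin{proof}
Let $0<t<\frac14$. If $|\tau_y|>t$ and $|S(0)-y|<t/4$, then $S(t)-S(0)$ or
$S(0)-S(-t)$ is less than $t/4$. Each of these increments has mean at least $t/2$
and variance at most $12\sigma^2t$. Chebyshev's inequality gives
\[
\Pr(|\tau_y|>t)\le\Pr(|S(0)-y|\ge t/4)+384\sigma^2/t.
\]
Integrate against $2t\,dt$ and use $\E(S(0)-y)^2\le5\sigma^2$.
\end{proof}

Let $\chi(t)=\max\{1-16t^2,0\}$ and define
\[
\tpi_i=\E[\chi(\tau);P=i]=\int\chi f_i\,\E_t\partial_iv\,dt,\qquad
\eta=\sup_{|y|\le2\sigma}\E[\omega(\tau_y)^2;\tau_y\in I]^{1/2}.
\]
Lemma~\ref{lem:loc} shows that
\begin{equation}\label{eq:cut}
\|\bpi-\tpi\|_1\le C\sigma^2,\qquad\eta\le\delta+C\sigma.
\end{equation}

\subsubsection*{Step 2: Scores at the location of the decision}

For $t\in I$ let $Z_j=\xi_j/F_j(t)-(1-\xi_j)/(1-F_j(t))$. The expectation
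$\E_t\varphi$ is the multilinear extension of $\varphi$ (Owen 1972), evaluated
at $(F_j(t))_j$. It is absolutely continuous in $t$, and
\begin{equation}\label{eq:russo}
\frac{d}{dt}\E_t\varphi=\sum_jf_j(t)\,\E_t\partial_j\varphi\quad\text{a.e.},
\qquad\E_t\partial_j\varphi=\E_t[Z_j\varphi].
\end{equation}
Call $V=\sum_{j\in J}\alpha_j(t)Z_j$ a \emph{score on $J$} if
$|\alpha_j(t)-c_jb_j|\le\omega(t)b_j$ on $I$ for some constants $c_j\in[-1,1]$.
For $A\subseteq N$ put
\[
\Err(A,V)=\sum_{j\in A}r_j\int_I\E_t\big[(1+|V|)\,\partial_jv\big]\,dt.
\]

\begin{lemma}\label{lem:score}
Let $V$ be a score on $J$ and $\beta=1+b(J)$.
\begin{itemize}
\item[(a)] If $w_j\le a$ on $A$, then
$\Err(A,V)\le Ca\sqrt{\bpi(A)}\,(\sqrt\beta+\eta\beta)$.
\item[(b)] If $w_j\le\sigma$ on $A$, then
$\Err(A,V)\le Ca_0(\sqrt\beta+\eta\beta)$.
\item[(c)] If $w_j\ge a_0$, then $\tpi_j\le16r_j$.
\end{itemize}
\end{lemma}

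\begin{proof}
Write $Z_j^+=\xi_j/F_j-1$ and $Z_j^-=(1-\xi_j)/(1-F_j)-1$. Then
$Z_j=Z_j^+-Z_j^-$ and $|Z_j|=2+Z_j^++Z_j^-$. Along $\xi(t)$, the process $Z_j^-$
is a martingale and $Z_j^+$ is a martingale in reversed time. Both are centered,
with variance at most $8/b_j$ on $I$. Let $Y$ be the sum of the suprema over $I$
of the four processes $|\sum_Jc_jb_jZ_j^\pm|$ and $|\sum_Jb_jZ_j^\pm|$. Doob's
inequality gives $\E Y^2\le Cb(J)$. At both $\xi(t)$ and $\xi(t-)$ we have
$|V|\le Y+2\omega(t)b(J)$. By (\ref{eq:palm}) and Cauchy--Schwarz, for
$|y|\le2\sigma$ and $U\subseteq N$,
\begin{equation}\label{eq:CS}
\sum_{i\in U}\int_If_i\,\E_t[(1+|V|)\partial_iv_y]\,dt
\le C\sqrt{\Pr(P_y\in U)}\,(\sqrt\beta+\eta\beta).
\end{equation}
Part (a) follows because $r_j\le2af_j(t)$ on $A$.

Now let $\bar w_j=\max\{w_j,a_0\}$. If $\partial_jv(\xi)=1$, then
$|s(\xi)|\le\bar w_j$. In that case, for each $i$ with $w_i\le a_0$, the set
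$\{y:\partial_iv_y(\xi)=1\}$ is an interval of length $w_i$ inside
$[-2\bar w_j,2\bar w_j]$. The sum of $w_if_i(t)$ over these $i$ is at least
$\frac38$, by (\ref{eq:basic}) and (\ref{eq:mean}). Hence, for all $\xi$ and all
$t\in I$,
\begin{equation}\label{eq:dom}
\partial_jv\le\frac83\int_{-2\bar w_j}^{2\bar w_j}\sum_{i\in N}f_i(t)\,\partial_iv_y\,dy.
\end{equation}
Part (b) follows from (\ref{eq:dom}), from (\ref{eq:CS}) with $U=N$, and from
$\sum_jr_j\bar w_j\le2a_0$. Since $\sum_i\int f_i\E_t\partial_iv_y\,dt\le1$,
inequality (\ref{eq:dom}) also gives
$\tpi_j\le\frac32b_j\cdot\frac83\cdot4\bar w_j$, which proves (c).
\end{proof}

\subsubsection*{Step 3: The exchange identity}

Put $R_j=\partial_ju-w_jv$. If $\partial_jv=0$, the coalition wins with and
without $j$ or loses with and without $j$, and then $R_j=0$. If $\partial_jv=1$,
then $0<\partial_ju\le w_j$. Together with
$\partial_i\partial_ju=\partial_j\partial_iu$, this gives
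\begin{equation}\label{eq:exchange}
|R_j|\le w_j\,\partial_jv,\qquad
w_j\,\partial_iv-w_i\,\partial_jv=\partial_jR_i-\partial_iR_j.
\end{equation}
For nonempty $A$ write $\theta(A)=\tpi(A)/r(A)$.

\begin{lemma}\label{lem:exchange}
Let $B\subseteq A\ne\emptyset$ and $|c_i|\le1$. Put $V=\sum_{i\in B}c_ib_iZ_i$
and $V'=\sum_{j\notin A}f_j(t)Z_j$. Then
\begin{multline*}
\Big|\sum_{i\in B}c_i\big(\tpi_i-\theta(A)r_i\big)
+\frac1{r(A)}\sum_{j\in A}\int\chi f_j\,\E_t[VR_j]\,dt\Big|\\
\le4\,\E[\omega(\tau);P\in B,\tau\in I]+\frac{8\,\Err(A,V')}{r(A)}.
\end{multline*}
In particular, if $c_i$ is the sign of $\tpi_i-\theta(A)r_i$, then
\begin{equation}\label{eq:level}
\sum_{i\in B}|\tpi_i-\theta(A)r_i|\le4\,\E[\omega(\tau);P\in B,\tau\in I]
+\frac{8\,(\Err(A,V)+\Err(A,V'))}{r(A)}.
\end{equation}
\end{lemma}

\begin{proof}
Multiply the identity in (\ref{eq:exchange}) by $\chi(t)c_ib_if_j(t)$, sum over
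$i\in B$ and $j\in A$, apply $\E_t$ and integrate. On $I$ we have
\[
\Big|b_i\sum_{j\in A}w_jf_j(t)-r(A)f_i(t)\Big|\le2\omega(t)r(A)b_i
\le4\omega(t)r(A)f_i(t).
\]
So the left side becomes $r(A)\sum_Bc_i(\tpi_i-\theta(A)r_i)$, up to an error of
at most $4r(A)\E[\omega(\tau);P\in B,\tau\in I]$. By (\ref{eq:russo}),
\[
\sum_{j\in A}f_j\,\E_t\partial_jR_i=\frac d{dt}\E_tR_i-\E_t[V'R_i],\qquad
\sum_{i\in B}c_ib_i\,\E_t\partial_iR_j=\E_t[VR_j].
\]
After an integration by parts, the right side therefore becomes
\[
-\sum_{i\in B}c_ib_i\int_I\E_t[(\chi'+\chi V')R_i]\,dt
-\sum_{j\in A}\int\chi f_j\,\E_t[VR_j]\,dt.
\]
By $|\chi'|\le8$ and the inequality in (\ref{eq:exchange}), these two sums have
modulus at most $8\Err(A,V')$ and $\frac32\Err(A,V)$, respectively.
\end{proof}

\subsubsection*{Step 4: Nested sets of light delegates}

Let $a_k=4^{-k}a_0$. Put $A_0=\{j:w_j\le\sigma\}$, $A_k=\{j:w_j\le a_k\}$ for
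$k\ge1$, and $G_k=r(A_k)$. By (\ref{eq:mean}),
$1-G_0\le8\sigma\le\frac14$ and $b(N\setminus A_0)\le8$.

We use only certain indices, called \emph{records}. The first record is $0$. If
$l$ is a record and $A_l\neq\emptyset$, the next record $l'$ is the least $k>l$
with $8^kG_k\ge8^lG_l$ or $A_k=\emptyset$. There are finitely many records, and
by induction
\begin{equation}\label{eq:record}
8^kG_k\le8^lG_l\qquad\text{for all }0\le k<l'.
\end{equation}

\begin{lemma}\label{lem:records}
For records $l$ with $A_l\ne\emptyset$ put $\beta_l=1+b(N\setminus A_{l'})$. Then
\[
a_l\sqrt{\beta_l/G_l}\le C2^{-l/2}\sigma
\qquad\text{and}\qquad\sum_la_l\beta_l/\sqrt{G_l}\le C.
\]
\end{lemma}

\begin{proof}
Weights in $A_k\setminus A_{k+1}$ exceed $a_k/4$, so
\begin{equation}\label{eq:beta}
\beta_l\le9+4\sum_{k<l'}\frac{G_k-G_{k+1}}{a_k}.
\end{equation}
By (\ref{eq:record}) we have $G_k/a_k\le2^{-k}8^lG_l/a_0$ and
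$8^lG_l\ge\frac34$. Hence $\beta_l\le20\cdot8^lG_l/a_0$, which gives the first
claim.

For the second, let $g_k=\sqrt{G_k}-\sqrt{G_{k+1}}$, so that $\sum_kg_k\le1$. For
$k<l'$ we have
$G_k-G_{k+1}\le2g_k\sqrt{G_k}\le2g_k8^{(l-k)/2}\sqrt{G_l}$. Thus (\ref{eq:beta})
gives
\[
a_l\beta_l/\sqrt{G_l}\le C2^{-l/2}+8\sum_{k<l'}2^{(k-l)/2}g_k.
\]
Summed over $l$, the terms with $k\le l$ contribute at most $C\sum_kg_k$. Terms
with $l<k<l'$ occur only if $G_{l+1}\le G_l/8$, and then $\sqrt{G_l}\le2g_l$.
They satisfy
\[
2^{(k-l)/2}g_k\le2^{(k-l)/2}\sqrt{G_k}\le2^{l-k}\sqrt{G_l}\le2^{l-k+1}g_l,
\]
and so contribute at most $C\sum_lg_l$.
\end{proof}

\subsubsection*{Step 5: Adding up the errors}

Fix $K\ge2$. For a record $l$ with $A_l\neq\emptyset$, let $e_l$ be the left side
of (\ref{eq:level}) for $A=A_l$ and $B=A_l\setminus A_{l'}$. Both $V$ and $V'$
are then scores on $N\setminus A_{l'}$. If $\bpi(A_l)\le KG_l$,
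Lemma~\ref{lem:score}(a), or (b) when $l=0$, gives
\begin{equation}\label{eq:el}
e_l\le4\,\E[\omega(\tau);P\in A_l\setminus A_{l'},\tau\in I]
+C\sqrt K\,\frac{a_l}{\sqrt{G_l}}\big(\sqrt{\beta_l}+\eta\beta_l\big).
\end{equation}
Let $z^l$ be the vector with entries $\theta(A_l)r_i$ on $A_l$ and $\tpi_i$
elsewhere. The numbers $\tpi_i-\theta(A_l)r_i$ sum to zero over $A_l$, so
$\|z^{l'}-z^l\|_1\le2e_l$. Also, by (\ref{eq:cut}),
\begin{equation}\label{eq:z}
\|z^l-r\|_1=\sum_{i\notin A_l}|\tpi_i-r_i|+|\tpi(A_l)-G_l|
\le2\sum_{i\notin A_l}|\tpi_i-r_i|+C\sigma^2.
\end{equation}

Start at any record $l$, and stop at the first record $l^*\ge l$ with
$A_{l^*}=\emptyset$ or $\bpi(A_{l^*})>KG_{l^*}$. The events in (\ref{eq:el}) are
disjoint for different records. Lemma~\ref{lem:records} therefore yields
\[
\|z^{l^*}-z^l\|_1\le C\sqrt K\,(2^{-l/2}\sigma+\eta).
\]
The stopping rule ensures that
\[
\sum_{i\in A_{l^*}}|\pi_i-r_i|\le\bpi(A_{l^*})+G_{l^*}
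\le\frac{K+1}{K-1}\big(\bpi(A_{l^*})-G_{l^*}\big).
\]
Hence $\frac{K-1}{K+1}\|\bpi-r\|_1\le\|z^{l^*}-r\|_1+C\sigma^2$. Together with
(\ref{eq:z}) we obtain, for every record $l$,
\begin{equation}\label{eq:final}
\frac{K-1}{K+1}\,\|\bpi-r\|_1\le2\sum_{i\notin A_l}|\tpi_i-r_i|
+C\sqrt K\,\big(2^{-l/2}\sigma+\eta+\sigma^2\big).
\end{equation}
The term $2^{-l/2}\sigma$ can be dropped if $A_l=\emptyset$.

Take $l=0$ and $K=2$. By Lemma~\ref{lem:score}(c), the sum in (\ref{eq:final}) is
at most $17(1-G_0)\le136\sigma$. With (\ref{eq:cut}) this proves the theorem.
\hfill$\blacksquare$

\subsection{Remarks}\label{app:remarks}

Three features of the proof are needed below. The numbers $b_i>0$ enter only
through (\ref{eq:omega}), so they need not equal $f_i(M)$. The number $\sigma$ is
used only as an upper bound for the standard deviation of $S(0)$. Finally,
$\omega$ may be replaced by any smaller function for which (\ref{eq:omega})
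holds.

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:B}

We keep the notation of Appendix~\ref{app:A}. Constants may now depend on the
bounds in the definition of smoothness. Normalize with a fixed $h$ so small that
(\ref{eq:omega}) holds with $\omega(t)=t^2$. The $b_i$ and $w(N)$ are then
bounded away from $0$ and $\infty$. Following Section~\ref{app:remarks}, we take
$\sigma=\|w\|_2$. Then $\sigma\to0$, $A_0=N$, and $\rho$ has the same order as
$\sigma$. For $|y|\le2\sigma$ and $4\sigma\le t\le\frac14$, Hoeffding's
inequality gives
\begin{equation}\label{eq:hoeff}
\Pr(|\tau_y|>t)\le2\exp\big(-2(t/2-2\sigma)^2/\sigma^2\big).
\end{equation}
In particular, $\eta=O(\sigma^2)$.

\subsubsection*{Step 1: Reduction to weights of order $\sigma^2$}

Fix $k_0\ge1$. Let $l$ be the first record with $l\ge k_0$ or $A_l=\emptyset$,
and put $J=N\setminus A_l$. We will show that
\begin{equation}\label{eq:goal}
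\sum_{i\in J}|\tpi_i-r_i|\le\frac{\rho}{\sqrt{2\pi}}+o(\sigma).
\end{equation}
Then (\ref{eq:sharp}) follows from (\ref{eq:final}) by passing to the limit along
the sequence, then letting $k_0\to\infty$, and then $K\to\infty$.

By (\ref{eq:record}), $G_k\le8^{k_0-k}$ for $k<l$. Using
$\min\{x,x'\}\le x^{1/4}x'^{3/4}$, we get for every $J'\subseteq J$
\begin{equation}\label{eq:count}
b(J')\le\frac4{a_0}\sum_{k<l}4^k\min\{r(J'),8^{k_0-k}\}
\le C_{k_0}\,r(J')^{1/4}\sigma^{-2}.
\end{equation}

Fix $\eps\in(0,\frac12)$ and let $A=\{j:w_j\le a_0/\eps\}$. By (\ref{eq:mean}),
$r(A)\ge\frac34$ and $b(N\setminus A)\le\eps^2/a_0$. So Lemma~\ref{lem:score}(b)
bounds $\Err(N,\cdot)$ by $C\eps\sigma+o(\sigma)$ for every score on
$N\setminus A$. Applying (\ref{eq:level}) to the sets
$N\setminus A\subseteq N$, with $\theta(N)=1-O(\sigma^2)$, we find
\[
\sum_{i\notin A}|\tpi_i-r_i|+|\theta(A)-1|\le C\eps\sigma+o(\sigma).
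\]

Now let $B=J\cap A$, let $c_i$ be the sign of $\tpi_i-r_i$, and put
$V=\sum_Bc_ib_iZ_i$. From here on, $O(\cdot)$ and $o(\cdot)$ may depend on $k_0$
and $\eps$. By (\ref{eq:count}), $|B|=O(\sigma^{-2})$. By Doob's inequality,
$\sigma\sup_{t\in I}|V(t,\xi(t))|$ is bounded in $L^2$. For nonempty
$U\subseteq A$ define
\[
\Psi_U(y)=\frac1{r(U)}\sum_{j\in U}b_j\int\chi\,
\E_t\big[V(\partial_ju_y-w_jv_y)\big]\,dt.
\]
Replacing $f_j$ by $b_j$ in the integral of Lemma~\ref{lem:exchange} costs
$O(\sigma\eta)$, by (\ref{eq:palm}) and Cauchy--Schwarz. That lemma therefore
gives
\begin{equation}\label{eq:toPsi}
\sum_{i\in J}|\tpi_i-r_i|\le|\Psi_A(0)|+C\eps\sigma+o(\sigma).
\end{equation}

\subsubsection*{Step 2: The score and the pivot are asymptotically independent}

Let $W=V(0,\xi(0))$. This is a sum of $O(\sigma^{-2})$ independent, centered and
uniformly bounded terms. Fix $L\ge1$. We claim that, uniformly over
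$0\le y\le L\sigma^2$ and over vectors $\gamma$ with entries bounded by a fixed
constant,
\begin{equation}\label{eq:indep}
\E[W\gamma_{P_y}]=o(1/\sigma),\qquad
\E[|W|\gamma_{P_y}]=\E|W|\sum_jr_j\gamma_j+o(1/\sigma).
\end{equation}

Fix a real $\vartheta$ and change the probability measure by a density
proportional to $\exp(\vartheta\sigma W)$. The ideal points remain independent,
and each $f_i$ is multiplied by a function equal to $1+O(\sigma)$. The quota
$Q+y$ then has a balance point $M'=O(\sigma)$. For $|t-M'|\le\frac12$, the new
densities differ from $b_i$ by at most $(O(\sigma)+|t-M'|)b_i$. By
Theorem~\ref{thm:bound}, the new pivot probabilities are within $O(\sigma)$ of
$r$ in $\|\cdot\|_1$. Since $\E\exp(\vartheta\sigma W)=O(1)$, it follows that
\[
\E\Big[\exp(\vartheta\sigma W)\Big(\gamma_{P_y}-\sum_jr_j\gamma_j\Big)\Big]\to0.
\]
The signed measures $\E[\gamma_{P_y}-\sum_jr_j\gamma_j;\ \sigma W\in\cdot\,]$
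have bounded exponential moments of every order. Each of their weak limit points
has Laplace transform zero, and so is zero. Integrating $x$ and $|x|$ against
them gives (\ref{eq:indep}).

\subsubsection*{Step 3: Expressing $\Psi$ through the overshoot}

Let $w^*$ be the smallest weight for which $A^*=\{j:w_j\le w^*\}$ has
$r(A^*)\ge\eps$. Then $w^*\le a_0$ and $A^*\subseteq A$. Let $U$ be $A$ or $A^*$,
and let $X_y=S(\tau_y)-y$ be the overshoot.

On $\{P_y=j\}$, the function $\partial_ju_y-w_jv_y$ equals $X_y-w_j$ at
$\xi(\tau_y)$ and $X_y$ at $\xi(\tau_y-)$. Both values are $O(\sigma^2)$ for
$j\in U$. By (\ref{eq:hoeff}), $|\tau_y|<\sqrt\sigma$ with probability tending to
one. On $[-\sqrt\sigma,\sqrt\sigma]$ we have $\chi b_j/f_j\to1$ and
$F_j-p_j\to0$ uniformly. The increments over this interval of the two
martingales that make up $V$ have variance $O(\sqrt\sigma\,|B|)$. So Doob's
inequality gives
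\[
\sigma\sup_{|t|\le\sqrt\sigma}|V(t,\xi(t))-W|\to0\quad\text{in }L^2.
\]
The $L^2$ bound on $\sigma\sup_I|V|$ controls the event $|\tau_y|\ge\sqrt\sigma$.
The pivot formula (\ref{eq:palm}) now yields
\[
r(U)\Psi_U(y)=\E\big[W(X_y-p_{P_y}w_{P_y});\ P_y\in U\big]+o(\sigma).
\]
Apply (\ref{eq:indep}) with $\gamma_j=\one_U(j)(p_j-\frac12)w_j/\sigma^2$.
Uniformly for $0\le y\le L\sigma^2$, we obtain
\begin{equation}\label{eq:saw}
\Psi_U(y)=\E[W\zeta_U(y)]+o(\sigma),\qquad
\zeta_U(y)=\frac{\one\{P_y\in U\}}{r(U)}\Big(X_y-\frac{w_{P_y}}2\Big).
\end{equation}

\subsubsection*{Step 4: Passing to the lightest delegates}

Let $\gamma_j=\one_A(j)/r(A)-\one_{A^*}(j)/r(A^*)$. Since
$\sum_jr_j\gamma_j=0$, the terms with $v_y$ cancel in
\[
\Psi_A(y)-\Psi_{A^*}(y)=\sum_j\gamma_jb_j\int\chi\,\E_t[V\partial_ju_y]\,dt.
\]
This function of $y$ is Lipschitz. By the argument of Step~3 and by
(\ref{eq:indep}), its derivative on $[0,L\sigma^2]$ is
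\[
-\sum_j\gamma_jb_j\int\chi\,\E_t[V\partial_jv_y]\,dt
=-\E[W\gamma_{P_y}]+o(1/\sigma)=o(1/\sigma).
\]
So its value at $0$ is within $o(\sigma)$ of its average over $[0,L\sigma^2]$.

For each realization, $\zeta_U$ integrates to zero over every maximal interval on
which $P_y$ is constant. Hence $\int_0^{L\sigma^2}\zeta_U\,dy=O(\sigma^4)$, with
a constant independent of $L$. By (\ref{eq:saw}), the average just mentioned is
$O(\sigma/L)+o(\sigma)$. As $L$ is arbitrary,
$\Psi_A(0)=\Psi_{A^*}(0)+o(\sigma)$.

On $\{P\in A^*\}$ we have $|X_0-w_P/2|\le w^*/2$. So (\ref{eq:saw}),
(\ref{eq:indep}) and the central limit theorem for $\sigma W$ give
\[
|\Psi_{A^*}(0)|\le\frac{w^*}2\,\E|W|+o(\sigma)
=\frac{w^*\sqrt{\E W^2}}{\sqrt{2\pi}}+o(\sigma).
\]
The set $J'=\{j\in J:w_j<w^*\}$ has $r(J')<\eps$. By (\ref{eq:basic}) and
(\ref{eq:count}),
\[
w^{*2}\,\E W^2\le\sum_{i\in B}\frac{w^{*2}b_i^2}{p_i(1-p_i)}
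\le\rho^2+8a_0^2\,b(J')\le\rho^2+C_{k_0}\eps^{1/4}\sigma^2.
\]
Insert these estimates into (\ref{eq:toPsi}). Since $\eps$ is arbitrary, this
proves (\ref{eq:goal}) and hence (\ref{eq:sharp}).

\subsubsection*{Step 5: The constant is attained}

Fix $q$ and let ideal points be uniform on $[0,1]$. By Dirichlet's approximation
theorem there are infinitely many $k$ with $|qk-j|\le1/k$ for an integer $j$.
Take $k$ large delegates of weight $1$ and $k'$ small ones of weight $1/k'$. Then
$Q=q(k+1)=j+t$, where $t=q+O(1/k)$ lies in $(0,1)$ for large $k$.

The $(\lfloor tk'\rfloor+1)$-th small delegate from the left is pivotal whenever
exactly $j$ large ones precede it. As $k'\to\infty$, its position tends to $t$,
so this event has limiting probability
\[
\binom kjt^j(1-t)^{k-j}=\frac{1+o(1)}{\sqrt{2\pi kq(1-q)}}\qquad(k\to\infty).
\]
The small delegates together have relative weight $1/(k+1)=\Delta$. Let $k'$
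grow fast enough with $k$, and normalize $w(N)=1$. The distance $\|\phi-w\|_1$ is
at least twice their excess of power over weight, so
\[
\|\phi-w\|_1\ge(1-o(1))\sqrt{\frac{2\Delta}{\pi q(1-q)}}.
\]
For uniform ideal points we always have $\rho^2\le\Delta/(q(1-q))$. Together with
(\ref{eq:sharp}), this proves both remaining claims. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:single}}\label{app:C}

We return to the original units, in which $\sigma$ has order $\sqrt m$ and $D$
has order $m$. Constants $c,C>0$ may depend on the sequence. Fix $i$, let
$T(x)=\sum_{j\ne i}w_j\xi_j(x)-Q$, and let $g$ be the indicator of $(-w_i,0]$.
Then $\pi_i=\int f_i(x)\,\E g(T(x))\,dx$.

\subsubsection*{Step 1: Reduction to a local limit}

By regularity there is a fixed $h$ such that, for $|x-M|\le h$, all $f_j(x)$ lie
in $[c,C]$ and all $F_j(x)$ lie in $[c,1-c]$. By Hoeffding's inequality,
$\Pr(|x^*-M|>h)$ is exponentially small in $m$. Inside the interval write
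$x=M+z\sigma/D$, so that $|\E T(x)|\ge c|z|\sqrt m-C$.

The Kolmogorov--Rogozin inequality (Rogozin 1961) implies that a sum of $k$ of
the variables $w_j\xi_j(x)$ gives probability at most $C/\sqrt k$ to any interval
of length one. Split the delegates into two halves. If $g(T(x))=1$, the sum over
one half deviates from its mean by at least $c|z|\sqrt m-C$. Apply Hoeffding's
inequality to that half and the Kolmogorov--Rogozin inequality to the other. This
gives $\sigma\E g(T(x))\le C\exp(-cz^2)$. By dominated convergence, it suffices
to prove for each fixed $z$ that
\begin{equation}\label{eq:llt}
\sigma\,\E g(T(x))=\mathfrak n(z)\,\hat w_i+o(1),
\end{equation}
where $\mathfrak n$ is the standard normal density. Note that $T(x)/\sigma$ is
asymptotically normal with mean $z$ and variance one.

\subsubsection*{Step 2: The characteristic function}

Write $\ee(s)=\exp(2\pi\sqrt{-1}\,s)$ and $\Phi(\theta)=\E\,\ee(\theta T(x))$.
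Then
\[
|\Phi(\theta)|\le\exp(-c\|\theta\|_m^2),\qquad
\|\theta\|_m^2=\sum_{j\le m,\,j\ne i}\sin^2(\pi\theta w_j).
\]
The function $\|\cdot\|_m$ is even and subadditive. For large $m$ it satisfies
$\|\theta\|_m\ge c\sqrt m\,|\theta|$ whenever
$|\theta|\le\bar\theta=1/(2\sup_jw_j)$. So
$\Theta=\{\theta:\sup_m\|\theta\|_m<\infty\}$ is a discrete subgroup of the reals.
It follows that $d$ is well defined, with $\Theta=d^{-1}\Z$ if $d>0$ and
$\Theta=\{0\}$ if $d=0$.

Consider a closed interval of length at most $\bar\theta$ that is disjoint from
$\Theta$, and let $\theta_m$ minimize $\|\cdot\|_m$ on it. By Dini's theorem,
$\|\theta_m\|_m\to\infty$. On the interval we have
$\|\theta-\theta_m\|_m\le2\|\theta\|_m$, and hence
$\|\theta\|_m^2\ge\frac12\|\theta_m\|_m^2+cm(\theta-\theta_m)^2$. So the integral
of $|\Phi|$ over the interval is $o(1/\sigma)$.

Within distance $\bar\theta$ of a point $\theta_0\in\Theta$, subadditivity gives
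$|\Phi(\theta_0+u/\sigma)|\le C_{\theta_0}\exp(-cu^2)$. For fixed $u$ we claim
\begin{equation}\label{eq:peak}
\Phi(\theta_0+u/\sigma)=\ee(uz)\exp(-2\pi^2u^2)\,\E\,\ee(\theta_0T(M))+o(1).
\end{equation}
For $\theta_0=0$ this is the central limit theorem. Otherwise $d>0$. Let
$\epsilon_j$ be $w_j$ minus a nearest multiple of $d$, so that
$\sum_j\epsilon_j^2<\infty$ and
\[
\ee(\theta_0T(x))=\ee\Big(\theta_0\sum_{j\ne i}\epsilon_j\xi_j(x)-\theta_0Q\Big).
\]
Replacing $\xi_j(x)$ by its mean for all $j>k$ changes this by
$O((\sum_{j>k}\epsilon_j^2)^{1/2})$ in $L^2$. Deleting the first $k$ terms from
$T(x)/\sigma$ changes it by $o(1)$. The two modified variables are independent,
so letting $m\to\infty$ and then $k\to\infty$ shows that the expectation
factorizes. Finally,
\[
\E\Big|\sum_j\epsilon_j(\xi_j(x)-\xi_j(M))\Big|
=O\Big(m^{-1/2}\sum_{j\le m}|\epsilon_j|\Big)=o(1),
\]
which proves (\ref{eq:peak}).

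\subsubsection*{Step 3: Inversion}

Let $\nu_m$ be Lebesgue measure if $d=0$. Otherwise let $\nu_m$ be $d$ times the
sum, over $k\in\Z$, of the laws of $T(M)+kd$. In both cases
$\int g\,d\nu_m=\hat w_i$. Let $\psi$ be a Schwartz function whose Fourier
transform $\hat\psi$ has compact support. Fourier inversion, Step~2 and Poisson
summation give
\begin{equation}\label{eq:test}
\begin{split}
\sigma\,\E\psi(T(x))
&=\mathfrak n(z)\sum_{\theta\in\Theta}\hat\psi(\theta)\,\E\,\ee(\theta T(M))+o(1)\\
&=\mathfrak n(z)\int\psi\,d\nu_m+o(1).
\end{split}
\end{equation}
Both $\nu_m$ and $\sigma$ times the law of $T(x)$ give uniformly bounded mass to
unit intervals. Approximation in the norm $\sum_k\sup_{[k,k+1]}|\psi|$ therefore
extends the equality of the first and last expressions in (\ref{eq:test}) to all
continuous $\psi$ of compact support. It holds uniformly over uniformly Lipschitz
functions with a common compact support. It remains to pass to $g$.

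If $d=0$, squeeze $g$ between continuous functions. The same works if $d>0$ and
infinitely many $\epsilon_j$ are nonzero. Indeed, for any $k$ we can pick $k$
indices $j\ne i$ along which $|\epsilon_j|>0$ decreases so fast that the $2^k$
subset sums are distinct modulo $d$. Conditioning on the other delegates shows
that all sufficiently short intervals have $\nu_m$-measure at most $d(1-c)^k$,
uniformly for large $m$.

If $d>0$ and only finitely many $\epsilon_j$ are nonzero, both measures are
carried by $E+d\Z-Q$ for a fixed finite set $E$. The points of this set are
separated by a distance independent of $m$. On it, $g$ therefore agrees with a
function whose support and Lipschitz constant are bounded independently of $m$.
Thus (\ref{eq:llt}) holds in all cases. \hfill$\blacksquare$

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
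\item Bennett, H., A.~De, R.~A.~Servedio, and E.-V.~Vlatakis-Gkaragkounis (2020).
Reconstructing weighted voting schemes from partial information about their power
indices. arXiv:2007.09599.
\item Dolgopyat, D. (2016). A local limit theorem for sums of independent random
vectors. \emph{Electronic Journal of Probability} 21.
\item Esseen, C.-G. (1956). A moment inequality with an application to the
central limit theorem. \emph{Skandinavisk Aktuarietidskrift} 39, 160--170.
\item Kurz, S. (2014). Ready for the design of voting rules? arXiv:1405.0823.
\item Kurz, S. (2018a). Approximating power by weights. arXiv:1802.00497.
\item Kurz, S. (2018b). A note on limit results for the Penrose-Banzhaf index.
arXiv:1808.03197.
\item Kurz, S. (2018c). Bounds for the diameter of the weight polytope.
arXiv:1808.03165, revised version.
\item Kurz, S., N.~Maaser, and S.~Napel (2012). On the egalitarian weights of
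nations. arXiv:1211.5908.
\item Kurz, S., N.~Maaser, and S.~Napel (2017). On the democratic weights of
nations. \emph{Journal of Political Economy} 125, 1599--1634.
\item Kurz, S., N.~Maaser, and S.~Napel (2018). Fair representation and a linear
Shapley rule. \emph{Games and Economic Behavior} 108, 152--161.
\item Lindner, I. and M.~Machover (2004). L.~S.~Penrose's limit theorem: proof of
some special cases. \emph{Mathematical Social Sciences} 47, 37--49.
\item Mineka, J. and S.~Silverman (1970). A local limit theorem and recurrence
conditions for sums of independent non-lattice random variables. \emph{Annals of
Mathematical Statistics} 41, 592--600.
\item Neyman, A. (1982). Renewal theory for sampling without replacement.
\emph{Annals of Probability} 10, 464--481.
\item Owen, G. (1972). Multilinear extensions of games. \emph{Management Science}
18, P64--P79.
\item Penrose, L.~S. (1946). The elementary statistics of majority voting.
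\emph{Journal of the Royal Statistical Society} 109, 53--57.
\item Rogozin, B.~A. (1961). An estimate for concentration functions.
\emph{Theory of Probability and Its Applications} 6, 94--97.
\end{list}

\end{document}
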